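\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\wn}[1]{\Vert#1\Vert_{L^1_kL^2_v}}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\II}{\mathbf I}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Gs}{\Gamma_{\rm sym}}
\newcommand{\app}{f_{\rm app}}

\begin{document}

\title[Radius of analyticity in the hydrodynamic limit]{On the radius of analyticity in the hydrodynamic limit of the Boltzmann equation}
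\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-cutoff Boltzmann equation with hard potentials in the incompressible Navier--Stokes scaling. For initial data without any differentiability, we prove an estimate on the radius of analyticity or Gevrey regularity which is uniform in the Knudsen number $\eps$. The radius grows at the hypoelliptic rate up to time $\eps^2$, then like $\sqrt t$, and finally like $t$. Each rate is optimal for small $\eps$. For well-prepared data of any size, the radius of the Navier--Stokes solution is recovered exactly: when the angular singularity has order $s\geq\frac12$, the hydrodynamic limit holds in every narrower complex strip and fails in every wider one. When $s<\frac12$, the same is true up to frequencies far beyond the inverse mean free path, above which the estimate is of Gevrey type. The proof treats the evolution over successive collision times as a discrete parabolic system.
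\end{abstract}

\maketitle

\section{Introduction}

Strong solutions of the Navier--Stokes equations become analytic at once, with a radius at least of order $\sqrt t$. This is the theorem of Foias and Temam \cite{FT}. Solutions of the Boltzmann equation without angular cutoff also become analytic, or Gevrey regular, at once \cite{CLX}. The two effects have different origins. The first is due to viscosity. The second is due to grazing collisions combined with transport, and its natural length is the mean free path.

The Navier--Stokes equations arise from the Boltzmann equation when the mean free path tends to zero, so one may ask how the kinetic regularization turns into the fluid one. Li, Liu and Wang \cite{LLW} give this question as the motivation of their work. They estimate the radius of small solutions when the Knudsen number equals one, sharply for short times, and they leave the large-time rate open.

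Here we answer the question for the incompressible limit. We prove a single estimate which is uniform in the Knudsen number and in time. It contains the short-time estimate of the kinetic theory at one end and the Foias--Temam estimate at the other. We then show that nothing is lost in the limit: whatever the radius of the fluid solution may be, the kinetic solutions attain it.

\subsection{Boltzmann equation in the diffusive scaling}

Let $0<\eps\leq1$ be the Knudsen number. For $x\in\T^3=(\R/2\pi\Z)^3$ and $v\in\R^3$ we consider
\begin{equation*}
\eps\partial_tF+v\cdot\partial_xF=\eps^{-1}Q(F,F),\qquad
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\big(G_*'F'-G_*F\big)\,d\sigma\,dv_*.
\end{equation*}
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. Throughout the paper the kernel is supported in $\theta\leq\pi/2$, where it satisfies
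\begin{equation}\label{kern}
B=|v-v_*|^\gamma b(\cos\theta),\qquad \sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad 0\leq\gamma\leq1,\quad 0<s<1 .
\end{equation}
Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\eps\mu^{1/2}f$. The equation for the fluctuation is
\begin{equation}\label{eq}
\eps^2\partial_tf+\eps v\cdot\partial_xf-\LL f=\eps\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
\Gamma(h_1,h_2)=\mu^{-1/2}Q(\mu^{1/2}h_1,\mu^{1/2}h_2),\qquad \LL h=\Gamma(\mu^{1/2},h)+\Gamma(h,\mu^{1/2}).
\]
Let $\PP$ be the orthogonal projection of $L^2_v$ onto $\ker\LL={\rm span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$. The conservation of mass, momentum and energy reads
\begin{equation}\label{law}
\PP\LL=0,\qquad \PP\Gs=0,\qquad\text{where }\ \Gs(h_1,h_2)=\tfrac12\big(\Gamma(h_1,h_2)+\Gamma(h_2,h_1)\big).
\end{equation}

\subsection{Notations and function spaces}

We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2_v$. The letters $c,C$ denote positive constants which, unless we say otherwise, depend only on the kernel $B$. They never depend on $\eps$. As in \cite{CLX,LLW}, the Gevrey index is
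\[
\tau=\max\Big\{1,\frac1{2s}\Big\}.
\]
Let $\hat f(k)$, $k\in\Z^3$, be the Fourier coefficients in $x$. For a normed space $Z$ of functions of $v$ we set $\norm f_{L^1_kZ}=\sum_k\norm{\hat f(k)}_Z$, following \cite{DLSS}. Given a function $\Psi(k)$, we write $e^\Psi f$ for the function with coefficients $e^{\Psi(k)}\hat f(k)$.

The dissipation space $X$ is the completion of the Schwartz space for the norm of Gressman and Strain \cite{GS},
\begin{equation}\label{X}
\norm h_X^2=\int\comi v^{\gamma+2s}|h|^2dv+\iint_{\mathsf d(v,v')\leq1}\big(\comi v\comi{v'}\big)^{\frac{\gamma+2s+1}2}\frac{|h(v)-h(v')|^2}{\mathsf d(v,v')^{3+2s}}\,dv\,dv',
\end{equation}
where $\comi v^2=1+|v|^2$ and $\mathsf d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. Its dual with respect to $L^2_v$ is $X'$.

A \emph{solution} of \eqref{eq} on $[0,T]$ is a real function in $C([0,T];L^1_kL^2_v)\cap L^2(0,T;L^1_kX)$ which satisfies the equation in the sense of distributions. If $T=\infty$, the interval is $[0,\infty)$ and this is required on bounded subintervals. The sign of $F$ plays no role below.

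\subsection{Radius analysis for toy models}

Two linear models explain the form of our estimate. For the fractional Kolmogorov equation
\[
\eps^2\partial_tf+\eps v\cdot\partial_xf+(-\Delta_v)^sf=0,
\]
the mode $k$ decays like $\exp(-c(t/\eps^2)^{1+2s}|\eps k|^{2s})$. This corresponds to the radius $\eps(t/\eps^2)^{\frac{1+2s}{2s}}$. The model has no relaxation towards a Maxwellian, so one should trust it only during the first collision time $\eps^2$.

After that time the modes with $|k|\leq1/\eps$ are governed by the conserved quantities, which decay like solutions of the heat equation, that is, like $e^{-ct|k|^2}$. A weight can pass through a quadratic term if it is subadditive in $k$. The largest $r$ such that $r|k|\leq1+t|k|^2$ for all $k\in\Z^3$ is of order $\max\{\sqrt t,t\}$. Finally, one expects a mode with $|k|\geq1/\eps$ to be damped by the factor $\exp(-c|\eps k|^{1/\tau})$ in each collision time.

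We are thus led to the radius
\begin{equation}\label{radius}
r_\eps(t)=\begin{cases}
\eps\,(t/\eps^2)^{\frac{1+2s}{2s}},&0\leq t\leq\eps^2,\\
\sqrt t,&\eps^2\leq t\leq1,\\
t,&t\geq1,
\end{cases}
\end{equation}
and to the weight
\begin{equation}\label{Phi}
\Phi_\eps(t,k)=\begin{cases}
\big(r_\eps(t)|k|\big)^{1/\tau},&t<\eps^2,\\[2pt]
\min\big\{r_\eps(t)|k|,\ t\eps^{-2}|\eps k|^{1/\tau}\big\},&t\geq\eps^2 .
\end{cases}
\end{equation}
If $s\geq\frac12$, then $\Phi_\eps(t,k)=r_\eps(t)|k|$ for all $t$ and $k$. If $s<\frac12$ and $\eps^2\leq t\leq1$, then
\begin{equation}\label{cross}
\Phi_\eps(t,k)=\sqrt t\,|k|\qquad\text{for }\ |k|\leq\eps^{-1}(t/\eps^2)^{\frac1{2-4s}},
\end{equation}
and $\Phi_\eps$ grows like $|k|^{2s}$ at higher frequencies.

\subsection{Main results}

For $0<T\leq\infty$ we measure the initial datum by
\begin{equation*}
\mathcal N_T(f_0)=\eps\wn{f_0}+\sum_{k\in\Z^3}\min\big\{\sqrt T,|k|^{-1}\big\}\norm{\PP\hat f_0(k)},
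\end{equation*}
with the conventions $1/0=\infty$ and $\infty\cdot0=0$. In particular $\mathcal N_\infty(f_0)<\infty$ requires $\PP\hat f_0(0)=0$, which is the usual normalization of the total mass, momentum and energy.

\begin{theorem}[Uniform estimate]\label{thm:unif}
Assume \eqref{kern}. There are constants $\delta_*,c,C>0$, depending only on $B$, with the following property. Let $0<\eps\leq1$, $0<T\leq\infty$ and $\mathcal N_T(f_0)\leq\delta_*$. Then \eqref{eq} has a unique solution on $[0,T]$, and
\begin{equation}\label{main}
\sum_{k\in\Z^3}\sup_{0\leq t\leq T}e^{c\Phi_\eps(t,k)}\Big\Vert e^{c\left(\min\{1,t/\eps^2\}^{\frac1{2s}}|D_v|\right)^{1/\tau}}\hat f(t,k)\Big\Vert\leq C\wn{f_0}.
\end{equation}
\end{theorem}

The datum need not be well prepared, and its microscopic part may be as large as $\delta_*/\eps$. Every $f_0\in L^1_kL^2_v$ satisfies the hypothesis for small $\eps$, with $T$ of order $\wn{f_0}^{-2}$. For $T=\infty$ the hypothesis on $\PP f_0$ is smallness in the scaling-critical norm of Lei and Lin \cite{LeiLin}.

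\begin{corollary}\label{cor}
{\rm(i)} Let $f$ be any solution on $[0,T]$ such that $\wn{f(t)}\leq M$, where $\eps M\leq\delta_*/2$. Put $T_M=(\delta_*/2M)^2$. Then
\[
\wn{e^{c\Phi_\eps(\min\{t,T_M\})}f(t)}\leq CM,\qquad 0\leq t\leq T.
\]
{\rm(ii)} If $\mathcal N_\infty(f_0)\leq\delta_*$, then for every $\alpha\in\Z_+^3$,
\begin{equation}\label{large}
\sum_{k\in\Z^3}\sup_{t\geq1}t^{\tau|\alpha|}\norm{\widehat{\partial_x^\alpha f}(t,k)}\leq C^{|\alpha|+1}(|\alpha|!)^\tau\wn{f_0}.
\end{equation}
\end{corollary}

We turn to the limit. The Navier--Stokes--Fourier system is
\begin{equation}\label{NSF}
\partial_tu+u\cdot\nabla u+\nabla p=\nu_1\Delta u,\qquad {\rm div}\,u=0,\qquad\partial_t\vartheta+u\cdot\nabla\vartheta=\nu_2\Delta\vartheta,
\end{equation}
where $\nu_1,\nu_2>0$ are the transport coefficients of $\LL$, recalled in \eqref{visc}. Let $(u_0,\vartheta_0)$ have mean zero and summable Fourier coefficients, with ${\rm div}\,u_0=0$. Let $(u,\vartheta)\in C([0,T^*);L^1_k)$ be the maximal solution, and set
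\begin{equation}\label{g}
g=\Big(u\cdot v+\frac{|v|^2-5}2\,\vartheta\Big)\mu^{1/2}.
\end{equation}
For $0<t<T^*$, we define the radius of analyticity of the fluid solution by
\[
R(t)=\sup\big\{\rho\geq0:\ \wn{e^{\rho|D_x|}g(t')}\text{ is bounded for $t'$ near $t$}\big\}\in[0,\infty].
\]

\begin{theorem}[Radius in the limit]\label{thm:limit}
Let $f_0\in L^1_kL^2_v$ satisfy $\PP f_0=g(0)$, with no restriction on its size, and let $f^\eps$ solve \eqref{eq}.

{\rm(i)} Let $T<T^*$, or $T=T^*=\infty$. There are $\eps_0,c,C>0$, which may depend on $f_0$ and $T$, such that for $\eps\leq\eps_0$ the solution $f^\eps$ exists on $[0,T]$ and
\[
\sup_{0\leq t\leq T}\wn{e^{c\Phi_\eps(t)}f^\eps(t)}\leq C .
\]

{\rm(ii)} Let $0<t_*<T^*$ and $0<\rho<R(t_*)$. There are $c>0$ and a neighborhood $I$ of $t_*$ such that
\begin{equation}\label{conv}
\lim_{\eps\to0}\ \sup_{t\in I}\ \sum_{k\in\Z^3}e^{\min\{\rho|k|,\ c\eps^{-2}|\eps k|^{1/\tau}\}}\norm{\hat f^\eps(t,k)-\hat g(t,k)}=0 .
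\end{equation}

{\rm(iii)} Let $\rho>R(t_*)$. For every $c>0$ and every compact neighborhood $I\subset(0,T^*)$ of $t_*$, the supremum in \eqref{conv}, with $\hat f^\eps$ in place of $\hat f^\eps-\hat g$, tends to $+\infty$.
\end{theorem}

If $s\geq\frac12$, the exponent in \eqref{conv} equals $\rho|k|$ for all $k$ as soon as $\eps$ is small. Then $f^\eps\to g$ in the complex strip $|{\rm Im}\,x|<R(t)$, and this strip cannot be enlarged. If $s<\frac12$, the exponent equals $\rho|k|$ up to a frequency of order $\eps^{-(2-2s)/(1-2s)}$.

The last theorem shows that none of the three regimes in \eqref{radius} can be improved. The constant $\delta_0>0$ comes from Lemma \ref{lem:spec} and depends only on $B$. By a \emph{small datum} we mean one with $\PP\hat f_0(0)=0$ and with sufficiently small norm in $L^1_kL^2_v$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\eps\leq\delta_0$.

{\rm(i)} Let $t,\Lambda>0$ and $K\geq1$. If $\wn{e^{\Lambda\Phi_\eps(t)}f(t)}\leq K\wn{f_0}$ for all small data, then $\Lambda\leq C(1+\log K)$, where $C$ depends only on $B$.

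{\rm(ii)} Let $\beta>\tau$. There is no constant $C$ such that \eqref{large} holds for all small data and all $\alpha$ with $t^{\beta|\alpha|}$ in place of $t^{\tau|\alpha|}$.
\end{theorem}

\begin{remark}
For $\eps=1$, estimate \eqref{main} implies the supremum-in-time bounds of both theorems of \cite{LLW}. When $s<\frac12$, estimate \eqref{large} improves their large-time radius in the Gevrey class of index $\tau$ from $t$ to $t^{1/(2s)}$. Guided by a toy model, \cite[Subsection 1.3]{LLW} leaves open the global estimate with $\beta=\frac{1+2s}{2s}$. By Theorem \ref{thm:opt}(ii), that estimate fails for the Boltzmann equation when $\eps\leq\delta_0$, or equivalently at unit Knudsen number on a large torus. We do not decide the case $\delta_0<\eps\leq1$, nor the toy model itself.
\end{remark}

\begin{remark}
Theorem \ref{thm:opt} concerns estimates with uniform constants. We do not claim that $\Phi_\eps(t,k)$ gives the exact decay of an individual solution as $|k|\to\infty$. In particular we do not address the optimality of the threshold in \eqref{cross}.
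\end{remark}

\begin{remark}
Corollary \ref{cor}(i) also applies in the Euler scaling $\partial_tF+v\cdot\partial_xF=\eps^{-1}Q(F,F)$, after the change of time $t\mapsto\eps t$. Suppose that $s\geq\frac12$ and $\wn{\mu^{-1/2}(F-\mu)}\leq m\leq\delta_*/2$. Then the radius is at least $c\min\{\sqrt{\eps t},\eps/m\}$ for $t\geq\eps$. The length $\eps/m$ is the thickness of a weak shock of strength $m$.
\end{remark}

\subsection{Related literature}

The velocity diffusion produced by grazing collisions was identified in \cite{ADVW}. Global solutions near a Maxwellian were constructed in \cite{GS,AMUXY}, and in the space $L^1_kL^2_v$ in \cite{DLSS}. Their Gevrey regularity was proved in \cite{DLL}. The index $\tau$ was reached by Chen, Li and Xu \cite{CLX} by means of time-dependent vector fields; see \cite{CaoLX} for the Landau equation. The radius was then estimated in \cite{LLW}. All these results are at a fixed Knudsen number.

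For the Navier--Stokes equations, the radius $\sqrt t$ has been obtained in many spaces; see \cite{FT,GK,LR,Bae}. Our use of subadditive Fourier weights follows this tradition.

The incompressible limit of strong solutions goes back to \cite{DEL,BU}, with later developments in \cite{Guo,Briant} and, without cutoff, in \cite{JXZ}. Convergence up to the lifespan of a large fluid solution is due to Gallagher and Tristani \cite{GT}. It was extended to non-cutoff kernels by Gervais and Lods \cite{GL}, and to data in $H^{1/2}$ by Carrapatoso, Gallagher and Tristani \cite{CGT}. These results hold in Sobolev norms. The closest work on smoothing in this scaling is that of Carrapatoso, Rachid and Tristani \cite{CRT} on the Landau equation, where the gain of regularity has finite order. Analytic norms appear in Nishida's Euler limit \cite{Nishida}, but there the datum is assumed to be analytic. We know of no earlier proof that analytic or Gevrey regularity is generated uniformly in the Knudsen number.

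\subsection{Methodology}

We first work on one collision time. As in \cite{CLX,LLW}, we differentiate along time-dependent vector fields. We use six of them at once, chosen so that the sum of their squared symbols is
\[
q=\frac1s\int_0^ty^{\frac1s-1}|\eta+(t-y)\xi|^2dy,\qquad\xi=\eps k,
\]
where $\eta$ is dual to $v$. Weights integrated along the free flow go back to Morimoto and Xu \cite{MX}. The transport derivative of $q$ is a multiple of $|\eta|^2$, so the velocity dissipation alone controls it. No subelliptic estimate is needed, and the result is a linear estimate for each fixed frequency.

The main difficulty is to cross $\eps^{-2}$ collision times, since a constant lost at each step would be fatal. We regard $f_n=f(n\eps^2)$ as a solution of the recursion
\[
\hat f_{n+1}=e^{\LL-iv\cdot\xi}\hat f_n+y_n .
\]
The quadratic remainder $y_n$ has two properties. At high frequency it gains the factor $\exp(-c|\xi|^{1/\tau})$. At low frequency its macroscopic part gains the factor $|\xi|$, by the conservation laws. The recursion therefore behaves like a heat equation with a nonlinearity in divergence form. Its Duhamel kernel is bounded in $\ell^2_n$ uniformly in $\xi$, even after multiplication by the weight, and one fixed point argument covers all times.

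This argument works for a whole class of weights, including weights built on the radius of the fluid solution. To prove \eqref{conv} we restart it on intervals whose length depends only on that solution. At each restart we give up an arbitrarily small fraction of the weight.

\subsection{Organization of the paper}

Section \ref{sec:pre} collects the estimates on the collision operator. Section \ref{sec:local} treats one collision time, and Section \ref{sec:global} proves Theorem \ref{thm:unif} and Corollary \ref{cor}. Theorems \ref{thm:limit} and \ref{thm:opt} are proved in Sections \ref{sec:limit} and \ref{sec:opt}. Two routine lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Coercivity and trilinear estimates}

We quote the following estimates from \cite[Sections 2 and 8]{GS}; see also \cite{AMUXY}. Under \eqref{kern},
\begin{equation}\label{GS}
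\norm h_{H^s_v}\leq C\norm h_X,\qquad-(\LL h,h)\geq c\norm{(\II-\PP)h}_X^2,\qquad\norm{\Gamma(h_1,h_2)}_{X'}\leq C\norm{h_1}\norm{h_2}_X .
\end{equation}
In particular the symmetric operator $\LL$ is bounded from $X$ to $X'$, and
\begin{equation}\label{coer}
-(\LL h,h)\geq c\norm h_X^2-C\norm h^2 .
\end{equation}

\begin{lemma}\label{lem:X}
{\rm(i)} If $|\psi|\leq1$ and $|\nabla\psi|\leq\Lambda$ with $\Lambda\geq1$, then $\norm{\psi h}_X\leq C\Lambda^s\norm h_X$.

{\rm(ii)} If $\frac12\leq\lambda\leq2$ and $|a|\leq1$, then $\norm{h(\lambda\cdot+a)}_X\leq C\norm h_X$.

The same bounds hold in $X'$.
\end{lemma}

The proof is in Appendix \ref{app}. By (ii) and density, the translations $U_ah=h(\cdot+a)$ are strongly continuous on $X$ and on $X'$.

To differentiate in $v$ we use the trilinear operator
\[
\mathcal T(h_1,h_2,\omega)=\int_{\R^3}\omega(v_*)\int_{\mathbb S^2}B\,\big(h_1(v_*')h_2(v')-h_1(v_*)h_2(v)\big)\,d\sigma\,dv_*,
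\]
for which $\Gamma=\mathcal T(\cdot,\cdot,\mu^{1/2})$. Put $[\omega]=\norm{\mu^{-1/4}\omega}_{H^4_v}$. Estimates of the next type are used in \cite{CLX,LLW}. We derive the version we need from \eqref{GS}.

\begin{lemma}\label{lem:tri}
We have $\norm{\mathcal T(h_1,h_2,\omega)}_{X'}\leq C[\omega]\,\norm{h_1}\norm{h_2}_X$.
\end{lemma}

\begin{proof}
We may assume that $h_1$, $h_2$ and $\psi=\mu^{-1/4}\omega$ are Schwartz functions. Since $B$ is homogeneous, the function $\mathcal T(h_1,h_2,\mu^{1/4})(\sqrt2\,\cdot)$ is a constant multiple of $\Gamma(h_1(\sqrt2\,\cdot),h_2(\sqrt2\,\cdot))$. So the estimate holds for $\omega=\mu^{1/4}$, by \eqref{GS} and Lemma \ref{lem:X}(ii).

Let $e_\zeta=e^{i\zeta\cdot v}$. Conservation of momentum gives $e_\zeta(v)e_\zeta(v_*)=e_\zeta(v')e_\zeta(v_*')$, and hence
\[
\mathcal T(h_1,h_2,e_\zeta\mu^{1/4})=e_{-\zeta}\,\mathcal T(e_\zeta h_1,e_\zeta h_2,\mu^{1/4}).
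\]
By Lemma \ref{lem:X}(i), the $X'$ norm of this function is at most $C\comi\zeta^{2s}\norm{h_1}\norm{h_2}_X$. Write $\psi=\int\check\psi(\zeta)e_\zeta\,d\zeta$ by Fourier inversion. Since $\int\comi\zeta^{2s}|\check\psi|\,d\zeta\leq C\norm\psi_{H^4}$, the lemma follows.
\end{proof}

We have $U_a\mathcal T(h_1,h_2,\omega)=\mathcal T(U_ah_1,U_ah_2,U_a\omega)$. Differentiating in $a$ gives Leibniz's rule for $\partial_v\mathcal T$, whenever the differentiated arguments have finite norms in Lemma \ref{lem:tri}. The map $a\mapsto U_a\mu^{1/2}$ extends to an entire function on $\mathbb C^3$, both in $X$ and for the norm $[\,\cdot\,]$. Cauchy's inequalities give
\begin{equation}\label{mu}
[\partial_v^\alpha\mu^{1/2}]+\norm{\partial_v^\alpha\mu^{1/2}}_X\leq C\,|\alpha|!,\qquad\alpha\in\Z_+^3 .
\end{equation}

\subsection{The linear equation at a fixed frequency}

For $\xi\in\R^3$ let $A(\xi)=\LL-iv\cdot\xi$, and consider
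\begin{equation}\label{lin}
\partial_th=A(\xi)h+G,\qquad h(0)=h_0 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $0<t_1\leq2$, $h_0\in L^2_v$ and $G\in L^2(0,t_1;X')$. Then \eqref{lin} has a unique solution in $C([0,t_1];L^2_v)\cap L^2(0,t_1;X)$. It satisfies $\frac12\frac d{dt}\norm h^2=(\LL h,h)+{\rm Re}(G,h)$ and, uniformly in $\xi$ and $t_1$,
\[
\sup_t\norm{h(t)}+\norm h_{L^2_tX}\leq C\norm{h_0}+C\norm G_{L^2_tX'} .
\]
If all the $v$-derivatives of $h_0$ and $G$ belong to $L^2_v$ and $L^2_tX'$ respectively, then all the $v$-derivatives of $h$ belong to $C_tL^2_v\cap L^2_tX$.
\end{lemma}

The proof is in Appendix \ref{app}. In particular $e^{tA(\xi)}$ is a contraction semigroup on $L^2_v$. We also use the spectral theorem of Ellis and Pinsky \cite{EP}. For the kernels \eqref{kern} it is due to Yang and Yu \cite{YY}; see also \cite{GL} and the summary in \cite[Section 2]{CGT}.

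\begin{lemma}[\cite{YY,GL}]\label{lem:spec}
There is $0<\delta_0\leq1$ such that the following holds for $t\geq0$, in the operator norm of $L^2_v$. If $|\xi|\geq\delta_0$, then $\norm{e^{tA(\xi)}}\leq Ce^{-ct}$. If $0<|\xi|\leq\delta_0$, then $A(\xi)$ has eigenvalues $z_1,\dots,z_4$, with projections $\Pi_1,\dots,\Pi_4$, such that
\begin{gather*}
-C|\xi|^2\leq{\rm Re}\,z_j\leq-c|\xi|^2,\qquad\norm{\Pi_j}\leq C,\qquad\norm{\Pi_j(\II-\PP)}\leq C|\xi|,\\
\Big\Vert e^{tA(\xi)}-\sum_{j=1}^4e^{tz_j}\Pi_j\Big\Vert\leq Ce^{-ct}.
\end{gather*}
If $\xi=0$, then $\norm{e^{t\LL}-\PP}\leq e^{-ct}$.
\end{lemma}

\section{Local-in-time estimate on the kinetic scale}\label{sec:local}

In this section time is measured in collision times, and $0\leq t\leq2$. Put $a_1=\frac s{1+s}$ and $a_2=a_1(1+2s)^{-1/2}$. To a frequency $\xi$ we associate the commuting operators
\[
Y_j=t^{\frac1{2s}}\big(\partial_{v_j}+ia_1t\xi_j\big),\qquad Y_{3+j}=ia_2t^{1+\frac1{2s}}\xi_j,\qquad j=1,2,3 .
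\]
We denote by $Y^mh$ the family of the $6^m$ functions $Y_{j_1}\cdots Y_{j_m}h$. Any norm of a family means the Euclidean norm of the list of the norms of its members. Let $\tilde h(\eta)$ be the unitary Fourier transform in $v$. Then $\norm{Y^mh}=\norm{q^{m/2}\tilde h}$, where
\[
q=t^{\frac1s}\big(|\eta+a_1t\xi|^2+a_2^2t^2|\xi|^2\big)=\frac1s\int_0^ty^{\frac1s-1}|\eta+(t-y)\xi|^2dy .
\]
The second equality is checked by expanding the squares. The two expressions give
\begin{equation}\label{q}
q\approx t^{\frac1s}\big(|\eta|^2+t^2|\xi|^2\big),\qquad(\partial_t-\xi\cdot\partial_\eta)q=\frac1s\,t^{\frac1s-1}|\eta|^2 .
\end{equation}
For a small parameter $\kappa>0$ we set $w_m=\kappa^m/(m!)^\tau$ and
\[
\mathcal E_\xi(h)=\sum_{m\geq0}w_m\Big(\sup_t\norm{Y^mh}+\norm{Y^mh}_{L^2_tX}\Big),\qquad\mathcal F_\xi(G)=\sum_{m\geq0}w_m\norm{Y^mG}_{L^2_tX'} .
\]

\begin{proposition}\label{prp:local}
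There are $\kappa,c_1,C>0$, depending only on $B$, such that for all frequencies $\xi,\xi'$,
\begin{gather}
\mathcal F_{\xi+\xi'}\big(\Gamma(h_1,h_2)\big)\leq C\mathcal E_\xi(h_1)\mathcal E_{\xi'}(h_2),\label{loc:bil}\\
e^{c_1\left(t^{1+\frac1{2s}}|\xi|\right)^{1/\tau}}\Big\Vert e^{c_1\left(t^{\frac1{2s}}|D_v|\right)^{1/\tau}}h(t)\Big\Vert\leq C\mathcal E_\xi(h),\qquad0\leq t\leq2 .\label{loc:gev}
\end{gather}
Moreover the solution of \eqref{lin} satisfies
\begin{equation}\label{loc:lin}
\mathcal E_\xi(h)\leq C\norm{h_0}+C\mathcal F_\xi(G).
\end{equation}
\end{proposition}

The proof rests on two lemmas, whose constants do not depend on $\kappa$.

\begin{lemma}\label{lem:leib}
If $\kappa$ is small enough, then \eqref{loc:bil} holds, and for every $n\geq0$,
\begin{equation}\label{comm}
\sum_{m\leq n}w_m\norm{[Y^m,\LL]h}_{L^2_tX'}\leq C\kappa\sum_{m\leq n}w_m\norm{Y^mh}_{L^2_tX}.
\end{equation}
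\end{lemma}

\begin{proof}
Attach the frequencies $\xi$, $\xi'$ and $0$ to the three arguments of $\mathcal T$, and $\xi+\xi'$ to its value. Then each $Y_j$ obeys Leibniz's rule. Thus $Y^m\mathcal T(h_1,h_2,\omega)$ is a sum over the ways of distributing the $m$ factors among the three arguments. The Euclidean norm of a tensor product is the product of the norms, so Lemma \ref{lem:tri} gives
\begin{equation}\label{leib}
\norm{Y^m\mathcal T(h_1,h_2,\omega)}_{X'}\leq C\sum_{m_1+m_2+m_3=m}\frac{m!}{m_1!m_2!m_3!}\norm{Y^{m_1}h_1}\,\norm{Y^{m_2}h_2}_X\,[Y^{m_3}\omega].
\end{equation}
Since $\tau\geq1$ and a multinomial coefficient is at least one,
\[
w_m\frac{m!}{m_1!m_2!m_3!}\leq w_{m_1}w_{m_2}w_{m_3}.
\]
By \eqref{mu}, at frequency $0$ we have
\[
w_m\big([Y^m\mu^{1/2}]+\norm{Y^m\mu^{1/2}}_X\big)\leq C(C\kappa)^m .
\]
For small $\kappa$ the sum of these terms over $m\geq0$ is at most $C$, and the sum over $m\geq1$ is at most $C\kappa$. Multiplying \eqref{leib} by $w_m$, taking the $L^2_t$ norm and summing, we obtain \eqref{loc:bil}.

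Next, $\LL h=\mathcal T(\mu^{1/2},h,\mu^{1/2})+\mathcal T(h,\mu^{1/2},\mu^{1/2})$. The commutator $[Y^m,\LL]h$ consists of the terms of Leibniz's rule in which at least one factor falls on $\mu^{1/2}$. The same summation therefore gives \eqref{comm}.
\end{proof}

\begin{lemma}\label{lem:em}
Let $h$ solve \eqref{lin}, with $h_0$ and $G$ as in the last assertion of Lemma \ref{lem:energy}. Put $e_m=\sup_t\norm{Y^mh}+\norm{Y^mh}_{L^2_tX}$. Then for $m\geq1$,
\[
e_m\leq C\Big(m^{\frac1{2s}}e_{m-1}+\norm{[Y^m,\LL]h}_{L^2_tX'}+\norm{Y^mG}_{L^2_tX'}\Big).
\]
\end{lemma}

\begin{proof}
The family $Y^mh$ vanishes at $t=0$. It solves \eqref{lin} with the source
\[
[\partial_t+iv\cdot\xi,Y^m]h+[Y^m,\LL]h+Y^mG .
\]
This source belongs to $L^2_tX'$, because $t^{\frac1{2s}-1}$ is square integrable. After Fourier transformation in $v$, the transport operator becomes $\partial_t-\xi\cdot\partial_\eta$. Hence \eqref{q} gives
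\[
{\rm Re}\big([\partial_t+iv\cdot\xi,Y^m]h,Y^mh\big)=\frac12\int(\partial_t-\xi\cdot\partial_\eta)(q^m)\,|\tilde h|^2d\eta=\frac m{2s}\int t^{\frac1s-1}|\eta|^2q^{m-1}|\tilde h|^2d\eta .
\]
By \eqref{q} again,
\[
t^{\frac1s-1}|\eta|^2=|\eta|^{2s}\big(t^{\frac1s}|\eta|^2\big)^{1-s}\leq C|\eta|^{2s}q^{1-s}.
\]
For every $\delta>0$, Young's inequality yields
\[
mq^{m-s}=(q^m)^{1-s}\big(m^{\frac1s}q^{m-1}\big)^s\leq\delta q^m+C_\delta m^{\frac1s}q^{m-1}.
\]
Since $X\subset H^s_v$, we conclude that
\[
{\rm Re}\big([\partial_t+iv\cdot\xi,Y^m]h,Y^mh\big)\leq C\delta\norm{Y^mh}_X^2+C_\delta m^{\frac1s}\norm{Y^{m-1}h}_X^2 .
\]
We insert this into the energy identity, use \eqref{coer}, and fix $\delta$ small. This gives
\[
\frac d{dt}\norm{Y^mh}^2+c\norm{Y^mh}_X^2\leq C\Big(\norm{Y^mh}^2+m^{\frac1s}\norm{Y^{m-1}h}_X^2+\norm{[Y^m,\LL]h}_{X'}^2+\norm{Y^mG}_{X'}^2\Big).
\]
Gronwall's inequality on $[0,2]$ proves the lemma.
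\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prp:local}]
Suppose first that $h_0$ and $G$ are as in Lemma \ref{lem:em}, so that every $e_m$ is finite. Since $\frac1{2s}\leq\tau$, we have $w_mm^{\frac1{2s}}\leq\kappa w_{m-1}$. Lemma \ref{lem:energy}, Lemma \ref{lem:em} and \eqref{comm} give, for every $n$,
\[
\sum_{m\leq n}w_me_m\leq C\norm{h_0}+C\mathcal F_\xi(G)+C\kappa\sum_{m\leq n}w_me_m .
\]
We fix $\kappa$ so that the last term can be absorbed, and let $n\to\infty$. This proves \eqref{loc:lin} for such data.

In general we mollify $h_0$ and $G$ in $v$. Mollification commutes with $Y$, and it is uniformly bounded on $X'$ by Lemma \ref{lem:X}(ii). By Lemma \ref{lem:energy} the corresponding solutions converge to $h$ in $C_tL^2_v\cap L^2_tX$. So \eqref{loc:lin} follows by lower semicontinuity.

Finally let $z=(\kappa\sqrt q)^{1/\tau}$. Since $e^{z/2}\leq2\sup_mz^m/m!$, we have
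\[
\sum_mw_mq^{m/2}\geq\sup_m\Big(\frac{z^m}{m!}\Big)^\tau\geq2^{-\tau}e^{\tau z/2}.
\]
Thus $\norm{e^{\tau z/2}\tilde h(t)}\leq2^\tau\mathcal E_\xi(h)$, and \eqref{loc:gev} follows from \eqref{q}.
\end{proof}

\section{Global-in-time estimate on the radius}\label{sec:global}

We return to the time variable of \eqref{eq}. Put
\[
\Theta(\xi)=\min\big\{|\xi|^2,|\xi|^{1/\tau}\big\},
\]
and let $c_*$ be the constant fixed in Lemma \ref{lem:semi} below.

\begin{definition}
A function $\Psi:[0,T]\times\Z^3\to[0,\infty)$, even in $k$, is \emph{admissible} if
\begin{align}
\Psi(t,k+\ell)&\leq\Psi(t,k)+\Psi(t,\ell),\label{W1}\\
\Psi(t,k)&\leq\Psi(t',k)+1+c_*(t-t')\eps^{-2}\Theta(\eps k)\qquad\text{for }t'\leq t.\label{W2}
\end{align}
\end{definition}

Let $N=\lfloor T/\eps^2\rfloor\leq\infty$. For functions $f,G$ on the time interval $[0,(N+2)\eps^2]$ and for integers $0\leq n\leq N$, set
\[
E_n(f,k)=\mathcal E_{\eps k}\big(\hat f(\eps^2(n+\cdot),k)\big),\qquad F_n(G,k)=\mathcal F_{\eps k}\big(\hat G(\eps^2(n+\cdot),k)\big),\qquad W_n(k)=e^{\Psi(n\eps^2,k)}.
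\]
Note that consecutive time windows overlap. We define
\[
\norm f_{\XX_p}=\sum_k\norm{W_n(k)E_n(f,k)}_{\ell^p_n},\qquad\norm G_{\YY_p}=\sum_k\norm{W_n(k)F_n(G,k)}_{\ell^p_n},
\]
where the Fourier coefficients of $f$ are required to be continuous in time with values in $L^2_v$. We speak of the \emph{plain norms} when $\Psi=0$ and only the term $m=0$ is kept in $\mathcal E_\xi$ and $\mathcal F_\xi$.

\begin{proposition}\label{prp:global}
There are $\delta_*,C>0$, depending only on $B$, with the following property. If $\Psi$ is admissible on $[0,T]$ and $\mathcal N_T(e^{\Psi(0)}f_0)\leq\delta_*$, then \eqref{eq} has a unique solution on $[0,T]$. It extends to $[0,(N+2)\eps^2]$, and
\begin{equation}\label{glob}
\norm f_{\XX_\infty}+\sum_k\sup_{\eps^2\leq t\leq T}e^{\Psi(t,k)}\norm{e^{c_1|D_v|^{1/\tau}}\hat f(t,k)}\leq C\wn{e^{\Psi(0)}f_0}.
\end{equation}
\end{proposition}

We prepare the proof with three lemmas.

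\begin{lemma}\label{lem:semi}
There is $0<c_*\leq\min\{1,c_1/2\}$ such that for all $\xi$ and all integers $n\geq0$,
\begin{equation}\label{semi}
\norm{e^{nA(\xi)}h}\leq Ce^{-2c_*n\Theta(\xi)}\norm{\PP h}+CK_n(\xi)\norm h,
\end{equation}
where
\[
K_n(\xi)=\min\{1,|\xi|\}e^{-2c_*n\Theta(\xi)}+e^{-2c_*n(1+\Theta(\xi))}.
\]
Moreover $\sup_\xi\norm{e^{c_*n\Theta(\xi)}K_n(\xi)}_{\ell^2_n}\leq C$.
\end{lemma}

\begin{proof}
For $|\xi|\leq\delta_0$ we have $\Theta=|\xi|^2\leq1$. Then \eqref{semi} follows from Lemma \ref{lem:spec} by writing $h=\PP h+(\II-\PP)h$.

For $|\xi|\geq\delta_0$ it suffices to show that $\norm{e^{nA(\xi)}}\leq Ce^{-cn\Theta(\xi)}$. By \eqref{loc:gev} and \eqref{loc:lin},
\[
\norm{e^{A(\xi)}}\leq Ce^{-c_1|\xi|^{1/\tau}}\leq e^{-c_1\Theta(\xi)/2}
\]
when $|\xi|$ exceeds a fixed constant, and we take the $n$-th power. For the remaining frequencies $\Theta$ is bounded, and Lemma \ref{lem:spec} applies.

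The last assertion holds because $\min\{1,|\xi|^2\}\leq\Theta(\xi)$ and $\sum_{n\geq0}e^{-ny}\leq1+1/y$ for $y>0$.
\end{proof}

\begin{lemma}\label{lem:duh}
Let $\Psi$ be admissible, and let $f$ solve
\begin{equation}\label{linG}
\eps^2\partial_tf+\eps v\cdot\partial_xf-\LL f=G,\qquad f|_{t=0}=f_0 .
\end{equation}
If $\PP G=0$, then
\begin{align}
\eps\norm f_{\XX_2}&\leq C\mathcal N_T(e^{\Psi(0)}f_0)+C\eps\norm G_{\YY_1},\label{d2}\\
\norm f_{\XX_\infty}&\leq C\wn{e^{\Psi(0)}f_0}+C\norm G_{\YY_2}.\label{dinf}
\end{align}
These estimates also hold for the plain norms. For the plain norms we have in addition, with no assumption on $\PP G$,
\begin{equation}\label{dmac}
\norm f_{\XX_\infty}\leq C\wn{f_0}+C\norm G_{\YY_1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$, put $\xi=\eps k$, and omit $k$ from the notation. Let $h_j$ solve \eqref{lin} with zero datum and with the source $\hat G(\eps^2(j+\cdot))$. Put $y_j=h_j(1)$. Then
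\begin{equation}\label{duh}
\hat f(n\eps^2)=e^{nA(\xi)}\hat f_0+\sum_{j<n}e^{(n-1-j)A(\xi)}y_j,\qquad E_n\leq C\norm{\hat f(n\eps^2)}+CF_n,
\end{equation}
the inequality being \eqref{loc:lin}. Proposition \ref{prp:local} gives
\[
\sup_t\norm{h_j(t)}\leq CF_j,\qquad\norm{y_j}\leq Ce^{-c_1|\xi|^{1/\tau}}F_j .
\]
Since $\PP G=0$ and $\PP\LL=0$, we have $\partial_t\PP h_j=-i\PP(v\cdot\xi\,h_j)$. Hence $\norm{\PP y_j}\leq C|\xi|F_j$. We use this bound when $|\xi|\leq1$ and the preceding one when $|\xi|\geq1$, and obtain
\[
\norm{\PP y_j}\leq C\min\{1,|\xi|\}e^{-c_1|\xi|^{1/\tau}}F_j .
\]
As $2c_*\Theta\leq c_1|\xi|^{1/\tau}$, Lemma \ref{lem:semi} now yields
\[
\norm{e^{(n-1-j)A(\xi)}y_j}\leq CK_{n-1-j}\,e^{-c_1|\xi|^{1/\tau}}F_j\leq CK_{n-j}F_j .
\]
By \eqref{W2}, $W_n\leq e^{1+c_*(n-j)\Theta}W_j$. Put $\tilde K_n=e^{c_*n\Theta}K_n$, and note that $\tilde K_0\geq1$. From \eqref{duh} we get
\begin{equation}\label{rec}
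W_nE_n\leq Ce^{-c_*n\Theta}W_0\norm{\PP\hat f_0}+C\tilde K_nW_0\norm{\hat f_0}+C\sum_{j\leq n}\tilde K_{n-j}W_jF_j .
\end{equation}
The sequence $\tilde K$ is bounded in $\ell^2$ uniformly in $\xi$. So convolution with it maps $\ell^1$ to $\ell^2$ and $\ell^2$ to $\ell^\infty$. Moreover
\[
\eps\norm{e^{-c_*n\Theta}}_{\ell^2(0\leq n\leq N)}\leq C\eps\min\big\{\sqrt{N+1},1+|\xi|^{-1}\big\}\leq C\big(\eps+\min\{\sqrt T,|k|^{-1}\}\big).
\]
Taking the $\ell^2_n$ and $\ell^\infty_n$ norms of \eqref{rec} and summing over $k$ proves \eqref{d2} and \eqref{dinf}.

For the plain norms we use Lemma \ref{lem:energy} in place of Proposition \ref{prp:local}. The factor $e^{-c_1|\xi|^{1/\tau}}$ is then absent, so $K_{n-j}$ is replaced by $K_{n-1-j}$ for $j<n$. This is harmless because $W_n=1$. Estimate \eqref{dmac} follows from \eqref{duh} and $\norm{e^{nA(\xi)}}\leq1$.
\end{proof}

Let $\mathcal B(f_1,f_2)$ be the solution of \eqref{linG} with zero datum and with $G=\Gs(f_1,f_2)$.

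\begin{lemma}\label{lem:bil}
For an admissible weight, and also for the plain norms,
\[
\norm{\mathcal B(f_1,f_2)}_{\XX_2}\leq C\norm{f_1}_{\XX_2}\norm{f_2}_{\XX_2},\qquad\norm{\mathcal B(f_1,f_2)}_{\XX_\infty}\leq C\norm{f_1}_{\XX_2}\norm{f_2}_{\XX_\infty}.
\]
\end{lemma}

\begin{proof}
By \eqref{W1} and \eqref{loc:bil}, or by \eqref{GS} for the plain norms,
\[
W_n(k)F_n\big(\Gs(f_1,f_2),k\big)\leq C\sum_\ell W_n(k-\ell)E_n(f_1,k-\ell)\;W_n(\ell)E_n(f_2,\ell).
\]
We apply H\"older's inequality in $n$ and sum over $k$. This bounds $\norm{\Gs(f_1,f_2)}_{\YY_1}$ by $C\norm{f_1}_{\XX_2}\norm{f_2}_{\XX_2}$, and $\norm{\Gs(f_1,f_2)}_{\YY_2}$ by $C\norm{f_1}_{\XX_2}\norm{f_2}_{\XX_\infty}$. By \eqref{law}, Lemma \ref{lem:duh} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:global}]
\emph{Step 1. Existence.} Let $f_{\rm lin}$ solve \eqref{linG} with $G=0$. Equation \eqref{eq} is
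\[
f=f_{\rm lin}+\eps\mathcal B(f,f).
\]
By \eqref{d2}, $\eps\norm{f_{\rm lin}}_{\XX_2}\leq C\delta_*$. If $\delta_*$ is small, Lemma \ref{lem:bil} and the contraction principle give a fixed point with $\eps\norm f_{\XX_2}\leq2C\delta_*$. It is a solution in our sense, by Minkowski's inequality. The norm $\norm f_{\XX_\infty}\leq\norm f_{\XX_2}$ is finite, and
\[
\norm f_{\XX_\infty}\leq C\wn{e^{\Psi(0)}f_0}+C\delta_*\norm f_{\XX_\infty}.
\]
This bounds the first term in \eqref{glob}.

Let $\eps^2\leq t\leq T$, and choose $n\geq0$ with $n+1\leq t/\eps^2\leq n+2$. By \eqref{W2},
\[
\Psi(t,k)\leq\Psi(n\eps^2,k)+1+c_1|\eps k|^{1/\tau}.
\]
So \eqref{loc:gev} gives $e^{\Psi(t,k)}\norm{e^{c_1|D_v|^{1/\tau}}\hat f(t,k)}\leq CW_n(k)E_n(f,k)$. This bounds the second term.

\emph{Step 2. Uniqueness.} Let $f'$ be another solution and put $w=f-f'$. Then $w$ solves \eqref{linG} with $G=\eps\Gamma(f,w)+\eps\Gamma(w,f')$. We sum the energy identities of the Fourier modes and use \eqref{GS}, \eqref{coer} and Young's convolution inequality. This gives
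\begin{multline*}
\eps^2\frac d{dt}\norm w_{L^2_{x,v}}^2+c\norm w_{L^2_xX}^2\leq C\norm w_{L^2_{x,v}}^2+C\eps\wn f\norm w_{L^2_xX}^2\\
+C\eps\norm{f'}_{L^1_kX}\norm w_{L^2_{x,v}}\norm w_{L^2_xX}.
\end{multline*}
Here $\eps\wn f\leq C\delta_*$ is small and $\norm{f'}_{L^1_kX}^2$ is locally integrable in time. Gronwall's inequality shows that $w=0$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:unif}]
For $t\geq0$ put
\[
\phi(t,k)=\min\big\{\max\{\sqrt t,t\}|k|,\ t\eps^{-2}|\eps k|^{1/\tau}\big\},
\]
so that $\phi=\Phi_\eps$ for $t\geq\eps^2$. We claim that $\Psi=c_*\phi$ is admissible.

As a function of $|k|$, $\phi$ is concave, nondecreasing and zero at the origin. This gives \eqref{W1}. The function $\phi(t,k)/t$ is nonincreasing in $t$, and therefore $\phi(t,k)\leq\phi(t',k)+\phi(t-t',k)$. Finally,
\[
\phi(t,k)\leq1+t\eps^{-2}\Theta(\eps k).
\]
Indeed, for $|\eps k|\geq1$ this follows from the second entry of the minimum. For $|\eps k|\leq1$ it follows from $\max\{\sqrt t,t\}|k|\leq1+t|k|^2$, which holds for all $k\in\Z^3$. This proves \eqref{W2}.

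Since $\Psi(0)=0$, Proposition \ref{prp:global} gives existence, uniqueness and the part $t\geq\eps^2$ of \eqref{main}. For $t<\eps^2$ we apply \eqref{loc:gev} to $E_0(f,k)$, noting that $(t/\eps^2)^{1+\frac1{2s}}|\eps k|=r_\eps(t)|k|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We have $\mathcal N_{T_M}(f(t'))\leq\eps M+\sqrt{T_M}\,M\leq\delta_*$ for every $t'$. Apply Theorem \ref{thm:unif} from the time $t'=\max\{0,t-T_M\}$, and use uniqueness.

(ii) For $t\geq1$ we have $\Phi_\eps(t,k)\geq t|k|^{1/\tau}$. It remains to use $y^m\leq C^m(m!)^\tau e^{cy^{1/\tau}}$ with $y=t^\tau|k|$ and $m=|\alpha|$.
\end{proof}

\section{The radius in the hydrodynamic limit}\label{sec:limit}

This section proves Theorem \ref{thm:limit}. We first need convergence without weights. Statements of this kind are known in Sobolev spaces \cite{GT,GL,CGT}. We include a proof in our space, based on the first corrector of the Hilbert expansion.

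\begin{proposition}\label{prp:conv}
Assume the hypotheses of Theorem \ref{thm:limit}, and let $T<T^*$. For small $\eps$ the solutions $f^\eps$ exist on $[0,T]$ and are bounded in $L^\infty(0,T;L^1_kL^2_v)$, uniformly in $\eps$. They converge to $g$ in $L^1_kL^2_v$, uniformly on compact subsets of $(0,T]$.
\end{proposition}

Put $\mathsf A=(v\otimes v-\frac13|v|^2{\rm Id})\mu^{1/2}$ and $\mathsf B=\frac12(|v|^2-5)v\mu^{1/2}$. Their components are orthogonal to $\ker\LL$. By \eqref{GS} and the Lax--Milgram lemma, $\LL^{-1}\mathsf A$ and $\LL^{-1}\mathsf B$ are well defined in $(\II-\PP)X$. By rotation invariance there are $\nu_1,\nu_2>0$ such that
\begin{equation}\label{visc}
-(\LL^{-1}\mathsf A_{ij},\mathsf A_{lm})=\nu_1\big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\tfrac23\delta_{ij}\delta_{lm}\big),\qquad-(\LL^{-1}\mathsf B_i,\mathsf B_j)=\tfrac52\nu_2\delta_{ij}.
\end{equation}
The next lemma is the classical computation of \cite{BGL}.

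\begin{lemma}\label{lem:corr}
Let $(u,\vartheta)$ be a smooth solution of \eqref{NSF}, and let $g$ be given by \eqref{g}. There is a finite sum $g_1=\sum_i\varphi_i(t,x)\chi_i(v)$, with $\varphi_i$ smooth and $\chi_i\in X$, such that
\[
\LL g_1=v\cdot\partial_xg-\Gamma(g,g),\qquad\PP(\partial_tg+v\cdot\partial_xg_1)=0 .
\]
\end{lemma}

\begin{proof}
Since ${\rm div}\,u=0$, we have $v\cdot\partial_xg=\mathsf A:\nabla u+\mathsf B\cdot\nabla\vartheta$. Since $Q$ vanishes on Maxwellians, we have $\Gamma(g,g)=-\frac12\LL(\mu^{-1/2}g^2)$. So the first identity holds for
\[
g_1=\LL^{-1}\mathsf A:\nabla u+\LL^{-1}\mathsf B\cdot\nabla\vartheta+\tfrac12(\II-\PP)(\mu^{-1/2}g^2)+(\varrho_1+u_1\cdot v)\mu^{1/2},
\]
whatever $\varrho_1$ and $u_1$ are. By \eqref{visc} and a computation of Gaussian moments,
\[
(g_1,\mathsf A)=u\otimes u-\tfrac13|u|^2{\rm Id}-\nu_1(\nabla u+\nabla u^T),\qquad(g_1,\mathsf B)=\tfrac52(u\vartheta-\nu_2\nabla\vartheta).
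\]
The inner products of $\partial_tg+v\cdot\partial_xg_1$ with $\mu^{1/2}$, $v\mu^{1/2}$ and $\frac12(|v|^2-5)\mu^{1/2}$ are
\[
-\partial_t\vartheta+{\rm div}\,u_1,\qquad\partial_tu+\nabla\varrho_1+{\rm div}\,(g_1,\mathsf A),\qquad\tfrac52\partial_t\vartheta+{\rm div}\,(g_1,\mathsf B).
\]
By \eqref{NSF} they vanish for $u_1=\nabla\Delta^{-1}\partial_t\vartheta$ and $\varrho_1=p+\frac13|u|^2$.
\end{proof}

We also recall the standard local theory of \eqref{NSF}. It follows from Duhamel's formula and the bound $\int_0^t|k|e^{-t'|k|^2}dt'\leq\sqrt t$. If the datum has $L^1_k$ norm at most $M$, then the solution exists for $t\leq c/M^2$, and $\sum_k\sup_t|(\hat u,\hat\vartheta)|\leq CM$ on this interval. It depends in a Lipschitz way on the datum in this norm. It is smooth for $t>0$, and up to $t=0$ if the datum is smooth.

\begin{proof}[Proof of Proposition \ref{prp:conv}]
Fix $M$ larger than $\wn{f_0}$ and than $\sup_{t\leq T}\wn{g(t)}$. We prove the conclusion on an interval $[0,T_1]$, with $T_1\leq1$ depending only on $M$, for any family of data $f_0^\eps$ converging to $f_0$ in $L^1_kL^2_v$. The proposition then follows by restarting at the times $jT_1/2$, where the limit datum is $g(jT_1/2)$.

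We use the plain norms with $N=\lfloor T_1/\eps^2\rfloor$, and we assume that $2\eps^2\leq T_1$. If $T_1$ and $\eps$ are small, Proposition \ref{prp:global} with $\Psi=0$ gives existence and the bound $\norm{f^\eps}_{\XX_\infty}\leq CM$.

\emph{Step 1. An approximate solution.} Let $g^J$ be the fluid solution whose datum is the truncation of $g(0)$ to the frequencies $|k|\leq J$. If $T_1$ is small, then $g^J$ is smooth on $[0,2T_1]$, satisfies $\sum_k\sup_t\norm{\hat g^J}\leq CM$, and converges to $g$ in this norm as $J\to\infty$. Let $g_1$ be the corrector of $g^J$ given by Lemma \ref{lem:corr}. Define $g_1^\delta$ by replacing each $\chi_i$ with a Schwartz function at distance at most $\delta$ in $X$.

The function $\app=g^J+\eps g_1^\delta$ satisfies \eqref{eq} with the additional source
\[
G=\eps\LL(g_1-g_1^\delta)+\eps^2\big(\partial_tg^J+v\cdot\partial_xg_1^\delta-2\Gs(g^J,g_1^\delta)\big)+\eps^3\big(\partial_tg_1^\delta-\Gamma(g_1^\delta,g_1^\delta)\big).
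\]
By \eqref{law} and Lemma \ref{lem:corr},
\[
\PP G=\eps^2\PP\big(v\cdot\partial_x(g_1^\delta-g_1)\big)+\eps^3\PP\partial_tg_1^\delta .
\]
Consequently
\[
\sum_k\sup_t\Big(\eps^{-1}\norm{(\II-\PP)\hat G}_{X'}+\eps^{-2}\norm{\PP\hat G}_{X'}\Big)\leq\eta_0:=C_J\delta+C_{J,\delta}\,\eps .
\]
Let $w_G$ solve \eqref{linG} with this source and zero datum. We apply \eqref{d2} and \eqref{dinf} to $(\II-\PP)G$. For $\PP G$ we use \eqref{dmac} and $\norm\cdot_{\XX_2}\leq\sqrt{N+1}\,\norm\cdot_{\XX_\infty}$. Since $N+1\leq2\eps^{-2}$, the result is
\begin{equation}\label{wG}
\eps\norm{w_G}_{\XX_2}+\norm{w_G}_{\XX_\infty}\leq C\eta_0 .
\end{equation}

\emph{Step 2. The error.} The difference $w=f^\eps-\app$ satisfies
\[
w=w_{\rm lin}+\eps\mathcal B(f^\eps+\app,w)-w_G,
\]
where $w_{\rm lin}$ solves \eqref{linG} with no source and with the datum $w(0)$. Write $w(0)=(\II-\PP)f_0+w_0$. Then
\[
\limsup_{\eps\to0}\wn{w_0}\leq\wn{g(0)-g^J(0)},\qquad\eps\norm{w_{\rm lin}}_{\XX_2}\leq C\eps M+C\wn{w_0},
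\]
the second bound by \eqref{d2}. For $\eps$ small, depending on $J$ and $\delta$, we have $\norm{f^\eps+\app}_{\XX_\infty}\leq CM$. Hence $\eps\norm{f^\eps+\app}_{\XX_2}\leq C\sqrt{T_1}\,M$. We choose $T_1$ so that this quantity is small. Lemma \ref{lem:bil} and \eqref{wG} then give
\[
\eps\norm w_{\XX_2}\leq C\big(\eps M+\wn{w_0}+\eta_0\big),\qquad\norm{w-w_{\rm lin}}_{\XX_\infty}\leq CM\eps\norm w_{\XX_2}+C\eta_0 .
\]
On the other hand, by \eqref{semi} and the contractivity of the semigroup,
\[
\wn{w_{\rm lin}(t)}\leq\wn{w_0}+C\sum_kK_{\lfloor t/\eps^2\rfloor}(\eps k)\norm{\hat f_0(k)}.
\]
We have $K_n(\xi)\leq\min\{1,|\xi|\}+e^{-2c_*n}$. By dominated convergence, the last sum tends to zero as $\eps\to0$, uniformly for $t\geq t_0>0$. Altogether,
\[
\limsup_{\eps\to0}\sup_{t_0\leq t\leq T_1}\wn{f^\eps(t)-g^J(t)}\leq C(1+M)\big(\wn{g(0)-g^J(0)}+C_J\delta\big).
\]
We let $\delta\to0$ and then $J\to\infty$.
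\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:limit}]
\emph{Step 1. Proof of {\rm(i)}.} Let $T<T^*$. By Proposition \ref{prp:conv} we have $\wn{f^\eps(t)}\leq M$ on $[0,T]$ for some $M$, so Corollary \ref{cor}(i) applies for small $\eps$. The function $\Phi_\eps(t,k)/t$ is nonincreasing for $t\geq\eps^2$. Hence $\Phi_\eps(t,k)\leq(T/T_M)\Phi_\eps(T_M,k)$ for $T_M\leq t\leq T$, and (i) follows.

Now let $T=T^*=\infty$. The energy identities for \eqref{NSF} show that $\norm{\nabla(u,\vartheta)}_{L^2_x}$ belongs to $L^2(1,\infty)$. Since $\sum_{k\neq0}|k|^{-4}<\infty$, the Cauchy--Schwarz inequality provides a time $T_2\geq1$ such that
\[
\sum_{k\neq0}|k|^{-1}\norm{\hat g(T_2,k)}\leq\delta_*/2 .
\]
By \eqref{law}, $\PP\hat f^\eps(T_2,0)=\PP\hat f_0(0)=0$. So Proposition \ref{prp:conv} gives $\mathcal N_\infty(f^\eps(T_2))\leq\delta_*$ for small $\eps$, and Theorem \ref{thm:unif} applies from the time $T_2$. For $t\geq2T_2$ we use $\Phi_\eps(t,k)\leq2\Phi_\eps(t-T_2,k)$. The interval $[0,2T_2]$ has already been treated.

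For fixed $t>0$ and $k$, we have $\Phi_\eps(t,k)\to\max\{\sqrt t,t\}|k|$ as $\eps\to0$. So (i) and Fatou's lemma give, for each $T<T^*$, a constant $c>0$ such that
\begin{equation}\label{FT}
\sup_{0\leq t\leq T}\wn{e^{c\sqrt t|D_x|}g(t)}<\infty .
\end{equation}

\emph{Step 2. A weight adapted to $g$.} Let $\rho<\rho'<R(t_*)$. Choose $\delta>0$ such that $[t_*-2\delta,t_*+\delta]\subset(0,T^*)$ and $\wn{e^{\rho'|D_x|}g}$ is bounded on this interval. Put $T=t_*+\delta$ and $I=[t_*-\delta,T]$.

Let $r$ be the continuous function on $[0,T]$ which equals $at$ on $[0,t_*-2\delta]$, equals $\rho'$ on $I$, and is affine in between. If $a>0$ is small, then $r\leq\rho'$, and by \eqref{FT} there is $M\geq\wn{f_0}$ such that
\begin{equation}\label{gM}
\sup_{0\leq t\leq T}\wn{e^{r(t)|D_x|}g(t)}\leq M .
\end{equation}
Choose $\Lambda\geq1$ such that $r(t)\leq\Lambda t$ and $tr'(t)\leq\Lambda r(t)$ almost everywhere. Define
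\[
\Psi_\eps(t,k)=\min\big\{r(t)|k|,\ c_*\Lambda^{-1}t\eps^{-2}|\eps k|^{1/\tau}\big\}.
\]
This function satisfies \eqref{W1}. It is Lipschitz in $t$, and almost everywhere
\[
\partial_t\Psi_\eps\leq\frac\Lambda t\Psi_\eps\leq\min\big\{\Lambda^2|k|,\ c_*\eps^{-2}|\eps k|^{1/\tau}\big\}\leq c_*\eps^{-2}\Theta(\eps k)+\frac{\Lambda^4}{c_*}.
\]
In the last step we used $\Lambda^2|k|\leq c_*|k|^2+\Lambda^4/c_*$ when $|\eps k|\leq1$. Therefore $\lambda\Psi_\eps$ is admissible on every subinterval of $[0,T]$ of length at most $c_*/\Lambda^4$, for every $0<\lambda<1$.

\emph{Step 3. Proof of {\rm(ii)}.} Fix $T_1>0$ with
\[
2T_1\leq c_*/\Lambda^4,\qquad\sqrt{2T_1}\,(M+1)\leq\delta_*/2,\qquad T_1\leq t_*-\delta .
\]
It is essential that $T_1$ does not depend on $\lambda$. Put $t_j=jT_1$. We show by induction that, as long as $t_j\leq T$,
\begin{equation}\label{Hj}
\limsup_{\eps\to0}\wn{e^{\lambda\Psi_\eps(t_j)}f^\eps(t_j)}\leq M\qquad\text{for every }0<\lambda<1 .
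\end{equation}
This is true for $j=0$, because $\Psi_\eps(0)=0$.

Assume \eqref{Hj}, let $t_{j+1}\leq T$, and put $I_j=[t_{j+1},\min\{t_{j+2},T\}]$. For each $\lambda<1$ and all small $\eps$, Proposition \ref{prp:global} applies from the time $t_j$ with the weight $\lambda\Psi_\eps$. Together with \eqref{gM} it gives
\[
\sup_{t\in I_j}\wn{e^{\lambda\Psi_\eps(t)}(f^\eps-g)(t)}\leq C(M+1).
\]
For $0<\lambda'<\lambda$, H\"older's inequality yields
\[
\wn{e^{\lambda'\Psi_\eps}(f^\eps-g)}\leq\wn{e^{\lambda\Psi_\eps}(f^\eps-g)}^{\lambda'/\lambda}\,\wn{f^\eps-g}^{1-\lambda'/\lambda}.
\]
Since $\lambda<1$ is arbitrary, Proposition \ref{prp:conv} shows that
\begin{equation}\label{Ij}
\lim_{\eps\to0}\sup_{t\in I_j}\wn{e^{\lambda'\Psi_\eps(t)}(f^\eps-g)(t)}=0\qquad\text{for every }0<\lambda'<1 .
\end{equation}
With \eqref{gM}, this gives \eqref{Hj} for $j+1$.

The finitely many intervals $I_j$ cover $I$. So \eqref{Ij} with $\lambda'=\rho/\rho'$ proves \eqref{conv}, with $c=\lambda'c_*\Lambda^{-1}(t_*-\delta)$.

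\emph{Step 4. Proof of {\rm(iii)}.} Let $K>0$. Since $\rho>R(t_*)$, there are $t\in I$ and $J$ such that $\sum_{|k|\leq J}e^{\rho|k|}\norm{\hat g(t,k)}>K$. For $|k|\leq J$ and small $\eps$, the exponent in \eqref{conv} equals $\rho|k|$. By Proposition \ref{prp:conv}, the same sum with $\hat f^\eps$ exceeds $K$ for all small $\eps$.
\end{proof}

\section{Optimality of the radius}\label{sec:opt}

Theorem \ref{thm:opt} follows from a lower bound for the linear flow. Put $S_\eps(t,k)=e^{t\eps^{-2}A(\eps k)}$.

\begin{lemma}\label{lem:lower}
For $\eps\leq\delta_0$ and $t>0$ there is $k\in\Z^3\setminus\{0\}$ such that
\[
\Phi_\eps(t,k)\geq c\max\{1,t\},\qquad\norm{S_\eps(t,k)}\geq e^{-C\max\{1,t\}}.
\]
For $t\geq1$ one can take $k=(1,0,0)$.
\end{lemma}

\begin{proof}
Let $0<t_0<1$ be a small constant, and let $a=\delta_0t_0^{1+\frac1{2s}}$. Write $r=r_\eps(t)$ and $t_\eps=t/\eps^2$. We take
\[
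k=\big(\max\{1,\lfloor a/r\rfloor\},0,0\big),\qquad\xi=\eps k .
\]
Then $\max\{a/2,r\}\leq r|k|\leq\max\{a,r\}$, and $|k|=1$ if $t\geq1$.

\emph{Case $t_\eps\leq t_0$.} Fix a Schwartz function $h$ with $\norm h=1$, and put $h_1(y)=e^{-iyv\cdot\xi}h$. The function $e^{yA(\xi)}h-h_1(y)$ solves \eqref{lin} with zero datum and with the source $\LL h_1$. Lemmas \ref{lem:energy} and \ref{lem:X}(i) give
\[
\norm{S_\eps(t,k)h-h_1(t_\eps)}^2\leq Ct_\eps(1+t_\eps|\xi|)^{2s}\leq C\big(t_0+(r|k|)^{2s}\big).
\]
Here $r|k|\leq t_0$. We fix $t_0$ so that the right-hand side is at most $\frac14$. Then $\norm{S_\eps(t,k)}\geq\frac12$.

\emph{Case $t_\eps\geq t_0$.} By \eqref{radius}, $r\geq t_0^{1+\frac1{2s}}\max\{\sqrt t,\eps\}$. So either $|k|=1$ or $|k|\leq\delta_0/\max\{\sqrt t,\eps\}$. In both situations $|\xi|\leq\delta_0$ and $t|k|^2\leq\max\{1,t\}$. An eigenvalue from Lemma \ref{lem:spec} gives $\norm{S_\eps(t,k)}\geq e^{-Ct|k|^2}$.

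It remains to bound the weight. If $t<\eps^2$, then $\Phi_\eps(t,k)=(r|k|)^{1/\tau}\geq a/2$. If $t\geq\eps^2$, then $|\xi|\leq1$, so that $\Phi_\eps(t,k)=r|k|\geq\max\{a/2,t\}$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:opt}]
Let $k\neq0$ and $h\in C_c^\infty(\R^3)$, and take $f_0=\lambda(e^{ik\cdot x}h+e^{-ik\cdot x}\bar h)$. For small $\lambda>0$ this is a small datum, and $\mu+\eps\mu^{1/2}f_0\geq0$. Its norm is $2\lambda\norm h$. At fixed $\eps$, Proposition \ref{prp:global} and Lemma \ref{lem:bil} give
\[
\hat f(t,k)=\lambda S_\eps(t,k)h+O(\lambda^2).
\]
We divide the assumed estimates by $\lambda$, let $\lambda\to0$, and use the density of $C_c^\infty$ in $L^2_v$.

In case (i) we find $e^{\Lambda\Phi_\eps(t,k)}\norm{S_\eps(t,k)}\leq2K$ for every $k\neq0$. With the frequency of Lemma \ref{lem:lower}, this implies $c\Lambda\leq\log(2K)+C$.

In case (ii), suppose that the estimate holds with a constant $C'$. Taking $k=(1,0,0)$, $\alpha=(m,0,0)$ and $t=m\geq1$, we find
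\[
m^{\beta m}e^{-Cm}\leq2(C')^{m+1}(m!)^\tau\leq2(C')^{m+1}m^{\tau m}.
\]
This is false for large $m$, since $\beta>\tau$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:X} and \ref{lem:energy}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:X}]
Let $r$ be bounded by a fixed constant. On the set $\{v':\mathsf d(v,v')\leq r\}$ we have $\comi{v'}\approx\comi v$. This set lies in a ball of radius $r$ and, when $|v|$ is large, in a spherical shell of thickness $Cr/|v|$. Hence
\begin{equation}\label{vol}
\big|\{v':\mathsf d(v,v')\leq r\}\big|\leq Cr^3\comi v^{-1}.
\end{equation}

(i) We have
\[
|(\psi h)(v)-(\psi h)(v')|^2\leq2|h(v)-h(v')|^2+8|h(v)|^2\min\{1,\Lambda^2\mathsf d^2\}.
\]
A dyadic decomposition in $\mathsf d$ and \eqref{vol} give
\[
\int_{\mathsf d\leq1}\min\{1,\Lambda^2\mathsf d^2\}\,\mathsf d^{-3-2s}dv'\leq C\Lambda^{2s}\comi v^{-1}.
\]
Inserting these bounds into \eqref{X} proves (i).

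(ii) We have
\[
|\lambda v+a|^2-|\lambda v'+a|^2=\lambda^2(|v|^2-|v'|^2)+2\lambda a\cdot(v-v').
\]
So the map $v\mapsto\lambda v+a$ changes $\mathsf d$ and $\comi v$ by bounded factors. After this change of variables in \eqref{X}, the only new contribution comes from a region $1\leq\mathsf d\leq C$. By \eqref{vol} it is at most $C\int\comi v^{\gamma+2s}|h|^2dv$.

The bounds in $X'$ follow by duality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Replace $v\cdot\xi$ by a bounded real truncation. By \eqref{coer} and the theorem of J.-L.~Lions on variational evolution equations, the truncated problem has a solution. The truncated term does not contribute to the energy identity, so the stated bound holds uniformly. A weak limit gives a solution of \eqref{lin} in $L^\infty_tL^2_v\cap L^2_tX$.

Let $h$ be any such solution, and let $\psi_n=\psi(v/n)$ be a smooth cutoff equal to one near the origin. By Lemma \ref{lem:X}(i) and density, multiplication by $\psi_n$ converges strongly to the identity on $X$ and on $X'$. We have
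\[
\partial_t(\psi_nh)+iv\cdot\xi\,\psi_nh=\psi_n(\LL h+G),
\]
and every term belongs to $L^2_tX'$. So the energy identity holds for $\psi_nh$ and for the differences $(\psi_n-\psi_{n'})h$. Letting $n,n'\to\infty$, we obtain $h\in C_tL^2_v$ and the energy identity for $h$. Uniqueness follows.

For the last assertion, observe that $U_ah$ solves \eqref{lin} with the data $U_ah_0$ and $U_aG$, and with $A(\xi)$ replaced by $A(\xi)+V_a$, where
\[
V_a=U_a\LL U_{-a}-\LL-ia\cdot\xi .
\]
The operator $U_a\LL U_{-a}$ is obtained from $\LL$ by translating $\mu^{1/2}$ in each argument of $\mathcal T$ where it occurs. By Lemma \ref{lem:tri}, $V_a$ therefore depends smoothly on $a$ as a bounded operator from $X$ to $X'$. Also $V_0=0$, and the data depend smoothly on $a$ by hypothesis. A Neumann series shows that $a\mapsto U_ah$ is smooth near $a=0$, with values in $C_tL^2_v\cap L^2_tX$. Its derivatives at $a=0$ are the $v$-derivatives of $h$.
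\end{proof}

\end{document}
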